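# A short proof that every ordering CSP is approximation-resistant in linear streaming space

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Singer's thesis, obtained with Sudan and Velusamy, says that a single-pass streaming algorithm needs $\Omega(n)$ space to beat the trivial approximation for any ordering constraint satisfaction problem. We prove this theorem from scratch, including the underlying linear communication lower bound. The proof truncates the likelihood ratio of a transcript to low degree and bounds what remains with a single potential function. It uses only Parseval's identity, Hoeffding's inequality, convexity and counting.

## 1. Introduction

Suppose that requests of the form "do task $u$ before task $v$" arrive one at a time, and there is too little memory to write them down. We want to estimate the largest fraction of them that one schedule of the $n$ tasks can honor. This is the streaming version of the *maximum acyclic subgraph* problem. A random schedule honors half of the requests on average, so answering $\frac12$ is always a $\frac12$-approximation.

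More generally, a predicate $\Pi$ on the orderings of $k$ objects defines an *ordering constraint satisfaction problem (OCSP)*, denoted $\textsf{Max-OCSP}(\Pi)$. A random ordering gives a trivial $\rho(\Pi)$-approximation, where $\rho(\Pi)$ is the fraction of orderings that $\Pi$ accepts. (See §2 for formal definitions.) The central question is:

> *How much memory does it take to do better than the trivial approximation?*

Singer, Sudan, and Velusamy [SSV21] answered it as follows. Their result is Theorem 6.1 of Singer's thesis [Sin22], and we take it as that work's main theorem.

**Theorem 1.1.** *Let $k\ge2$, let $\Pi:\mathfrak S_k\to\{0,1\}$ be not identically zero, and let $\epsilon>0$. There is $\tau>0$ such that, for all sufficiently large $n$, any randomized streaming algorithm that $(\rho(\Pi)+\epsilon)$-approximates $\textsf{Max-OCSP}(\Pi)$ on $n$ variables needs at least $\tau n$ bits of space.*

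The zero predicate has to be excluded, since all its instances have value $0$. It is implicitly excluded in [Sin22] too.

### 1.1 Summary of prior work

Kapralov, Khanna, and Sudan [KKS15], building on Gavinsky *et al.* [GKK+08], proved that nontrivial approximation of $\textsf{Max-Cut}$ needs $\Omega(\sqrt n)$ space. Kapralov and Krachun [KK19] raised this to $\Omega(n)$, using a communication game from [KKSV17]. They track the $\ell_1$ Fourier mass of the posterior distribution of a hidden assignment, level by level. Each new message moves mass between levels, and these transfers are estimated separately in several ranges. Chou, Golovnev, Sudan, Velingker, and Velusamy [CGS+22] extended this analysis to larger alphabets and arities.

The proof of Theorem 1.1 in [SSV21, Sin22] cites the communication bound of [CGS+22]. It then compares the OCSP with a "coarsened" CSP over a finite alphabet, by way of small-set expansion. Most of the difficulty lies in the cited bound.

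The closest later works are those of Singer, Tulsiani, and Velusamy [STV26] and of Fei, Minzer, and Wang [FMW26b]. Both obtain linear-space lower bounds from any integrality gap for the basic linear program, using a game from [FMW26a]. The first substantially simplifies [CGS+22], and the second also treats multiple passes. Both build on the inductive framework of [KK19]. The simplest route to Theorem 1.1 that we know in the literature is [STV26] followed by the coarsening argument.

### 1.2 Contributions and outline

Our proof invokes none of these results. It makes three simplifications.

**Truncating first.** The likelihood ratio of a transcript is the average of a product of $T$ functions, one per player. We truncate the $t$-th function at degree $\delta_t n/k$, where $\delta_1\ll\dots\ll\delta_T$ are small constants. A telescoping sum shows that the error is exponentially small. High Fourier levels play no further part.

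**One potential.** We give each frequency of Hamming weight $\ell$ the weight $(K\ell/n)^{\ell/2}$ and track one weighted sum. A single inequality (Lemma 4.1) replaces the level-to-level estimates. We need no hybrid argument, and we never normalize a posterior distribution.

**No coarsening.** On a bounded-degree instance, the $n!$ orderings behave in only $e^{O(n)}$ different ways. A direct union bound therefore handles the **No** instances.

Several ingredients are borrowed.

- The use of $\ell_1$ Fourier mass, and the splitting of a new matching into edges that do and do not touch a given frequency, come from [KK19].
- Our game is a variant of those in [CGS+22, FMW26a], and the cyclic-shift mask is that of [SSV21].
- The cancellation caused by uniform marginals appears in [CGSV21], and is used at linear space in [STV26, FMW26b].
- Adding noise to damp high frequencies is standard. As we recall, [STV26] also uses it in this setting.
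- Lemma 5.1 is a level inequality in the style of [KKL88], proved by the classical even-moment count behind Bonami's inequality [Bon70].
- The bound on the number of acyclic orientations in §3 is classical (see [KS96]).

In §3 we deduce Theorem 1.1 from a communication lower bound. In §4 we prove that bound, assuming Lemma 4.1, which we prove in §5.

## 2. Preliminaries

### 2.1 Ordering CSPs and streaming algorithms

We view a permutation $\sigma\in\mathfrak S_n$ as the vector of positions of $n$ variables. For a tuple $y$ of $k$ distinct integers, $\mathrm{ord}(y)\in\mathfrak S_k$ is the permutation whose entries are in the same relative order. If $y$ has a repeated entry, then $\mathrm{ord}(y)=\bot$. For a vector $x$ and a tuple of indices $e=(e_1,\dots,e_k)$, write $x_e=(x_{e_1},\dots,x_{e_k})$.

An instance $\Psi$ of $\textsf{Max-OCSP}(\Pi)$ is a list of *constraints*, with repetitions allowed. Each is a $k$-tuple $e$ of distinct variables, and $\sigma$ *satisfies* $e$ if $\Pi(\mathrm{ord}(\sigma_e))=1$. The *value* $\mathsf{ordval}_\Psi$ is the largest fraction of constraints satisfied by one ordering.

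A deterministic space-$s$ streaming algorithm reads the list once, keeps an $s$-bit state, and computes its output from the final state. A randomized algorithm is a distribution over deterministic ones. It *$\alpha$-approximates* the problem if, for every $\Psi$, its output lies in $[\alpha\cdot\mathsf{ordval}_\Psi,\ \mathsf{ordval}_\Psi]$ with probability at least $\frac23$.

### 2.2 Matchings and Fourier analysis

Let $n=km$, let $q\ge2$, and put $Q=q^k$. A *random matching* $M$ is obtained by cutting a uniformly random permutation of $[n]$ into $m$ consecutive $k$-tuples, called *edges*.

For $a\in\mathbb Z_q^n$, let $|a|$ be the number of nonzero coordinates. Let $\deg_M(a)$ be the number of edges $e\in M$ with $a_e\ne0$. We call $a$ *singleton-free* for $M$ if $|a_e|\ne1$ for all $e\in M$. For such $a$,
$$2\deg_M(a)\le|a|\le k\deg_M(a).\tag{2.1}$$

Let $\chi_a(x)=\exp(2\pi\sqrt{-1}\,a\cdot x/q)$ and $\hat f(a)=\mathbb E_x[f(x)\overline{\chi_a(x)}]$. Here and in all norms, $x\in\mathbb Z_q^n$ is uniform. Then $f=\sum_a\hat f(a)\chi_a$ and $\|f\|_2^2=\sum_a|\hat f(a)|^2$.

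A *density* is a nonnegative function $f$ with mean $1$. It has $\hat f(0)=1$ and $|\hat f(a)|\le1$ for all $a$. For a probability distribution $\mu$ on $\mathbb Z_q^k$, we write $\hat\mu(u)=\mathbb E_{y\sim\mu}\overline{\chi_u(y)}$.

### 2.3 Concentration

We use Hoeffding's inequality [Hoe63] in the following form. If $X$ is a sum of $N$ independent random variables, each confined to an interval of length $2$, and $\lambda>0$, then each of the events $X\ge\mathbb EX+\lambda N$ and $X\le\mathbb EX-\lambda N$ has probability at most $e^{-\lambda^2N/2}$.

## 3. Every OCSP is approximation-resistant: Proving Theorem 1.1

We start with the communication game.

**Definition 3.1 (Masks).** For $\theta\in(0,1)$, a *$\theta$-mask* is a distribution $\mu$ on $\mathbb Z_q^k$ such that each coordinate is uniform and $|\hat\mu(u)|\le1-\theta$ for all $u\neq0$.

The first condition implies that $\hat\mu(u)=0$ whenever $|u|=1$.

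**Definition 3.2 (The $(\mu,T)$ game).** There are $T$ players. Player $t$ receives an independent random matching $M_t$ and a label vector $z_t\in\mathbb Z_q^n$.

- **Yes** case: a hidden $x\in\mathbb Z_q^n$ is drawn uniformly, and $z_t=x-w_t$. The blocks $(w_t)_e$, for $t\in[T]$ and $e\in M_t$, are independent samples from $\mu$.
- **No** case: the $z_t$ are independent and uniform.

In an *$s$-bit protocol* the players speak once each, in order. Player $t$ publishes $M_t$, followed by a message $S_t\in\{0,1\}^s$ determined by $z_t$ and everything published so far. The protocol's *advantage* is the total variation distance between the **Yes** and **No** distributions of the transcript $(M_1,S_1,\dots,M_T,S_T)$.

**Theorem 3.3.** *For every $\theta$-mask $\mu$, every $T\in\mathbb N$ and every $\gamma>0$, there is $\tau>0$ such that the following holds for all sufficiently large multiples $n$ of $k$. Every $s$-bit protocol for the $(\mu,T)$ game with $s\le\tau n$ has advantage at most $\gamma$.*

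The players turn their inputs into an OCSP instance as follows.

**Construction 3.4.** Given $\Pi$ and $\epsilon\in(0,1)$, fix $\beta\in\mathfrak S_k$ with $\Pi(\beta)=1$. Set $q=\lceil4k/\epsilon\rceil$ and $\theta=\epsilon/4$. To sample $y\sim\mu$:

- with probability $\theta$, take $y\in\mathbb Z_q^k$ uniformly;
- otherwise, take $y=(\beta_1+c,\dots,\beta_k+c)$ for a uniform $c\in\mathbb Z_q$.

Player $t$ appends the constraint $e\in M_t$ to the stream exactly when $(z_t)_e=0$. Call the resulting instance $\Psi$.

This $\mu$ is a $\theta$-mask. Identify $\mathbb Z_q$ with $\{1,\dots,q\}$. The shifts $c=0,\dots,q-k$ cause no wraparound, so
$$\Pr_{y\sim\mu}[\mathrm{ord}(y)\ne\beta]\le\theta+k/q\le\epsilon/2.\tag{3.1}$$

**Lemma 3.5.** *For every $\Pi$ and $\epsilon$ as above there is $T$ such that, with probability $1-o(1)$ as $n\to\infty$, the instance $\Psi$ is nonempty and has $\mathsf{ordval}_\Psi\ge1-\epsilon$ in the Yes case, and $\mathsf{ordval}_\Psi\le\rho(\Pi)+\epsilon$ in the No case.*

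These two statements give the main theorem.

*Proof of Theorem 1.1.* Write $\rho=\rho(\Pi)>0$. We may assume $\rho+\epsilon\le1$, since otherwise no such algorithm exists. We may also assume $k\mid n$, by leaving fewer than $k$ variables unused and halving $\tau$.

Apply Construction 3.4 and Lemma 3.5 with $\epsilon/3$ in place of $\epsilon$. In the Yes case, with probability at least $\frac23-o(1)$, the algorithm outputs at least $(\rho+\epsilon)(1-\epsilon/3)\ge\rho+2\epsilon/3$. In the No case, with probability at least $\frac23-o(1)$, it outputs at most $\rho+\epsilon/3$.

By averaging, some deterministic algorithm with the same space $s$ distinguishes the two cases with advantage at least $\frac13-o(1)$. The players can simulate it by publishing its state after their own constraints. Theorem 3.3 with $\gamma=\frac14$ now gives $s>\tau n$ for large $n$. ∎

*Proof of Lemma 3.5.* **Yes case.** Let $\sigma$ sort the variables by their values in $x$, breaking ties arbitrarily. An edge $e\in M_t$ becomes a constraint exactly when $x_e=(w_t)_e$. If also $\mathrm{ord}((w_t)_e)=\beta$, then $\sigma$ satisfies it.

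Fix $t$ and $M_t$. The $m$ variables
$$\mathbf 1[x_e=(w_t)_e]\cdot\big(\epsilon-\mathbf 1[\mathrm{ord}((w_t)_e)\ne\beta]\big),\qquad e\in M_t,$$
are independent, because the edges are disjoint. By (3.1), each has mean at least $\epsilon/(2Q)$. So their sum is positive with probability $1-o(1)$. In that event, player $t$ contributes at least one constraint, and $\sigma$ violates less than an $\epsilon$ fraction of that player's constraints. A union bound over $t$ finishes this case.

**No case.** Condition on the underlying *unordered* sets of all $Tm$ edges. The orders within the edges, and the labels, remain independent and uniform. For a fixed $\sigma$, the sum
$$X_\sigma=\sum_{t=1}^T\sum_{e\in M_t}\mathbf 1[(z_t)_e=0]\cdot\big(\Pi(\mathrm{ord}(\sigma_e))-\rho(\Pi)-\epsilon\big)$$
therefore has $Tm$ independent terms of mean $-\epsilon/Q$, each in an interval of length $2$. Hence $\Pr[X_\sigma\ge0]\le\exp(-\epsilon^2Tm/(2Q^2))$.

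Let $G$ be the graph joining two variables when they lie in a common edge. It is fixed by our conditioning, and its degrees are less than $kT$. Each $\sigma$ orients $G$ acyclically, and $X_\sigma$ depends on $\sigma$ only through this orientation.

An acyclic orientation is determined by its in-degrees. Indeed, some vertex has in-degree zero, so all its edges point outward; delete it, update the in-degrees, and repeat. So there are at most $(kT)^n$ orientations to consider, and
$$\Pr[\exists\sigma:X_\sigma\ge0]\le\exp\Big(n\ln(kT)-\frac{\epsilon^2Tn}{2kQ^2}\Big).$$
This is at most $e^{-n}$ for a large enough constant $T$. If every $X_\sigma$ is negative, then $\Psi$ is nonempty and has value below $\rho(\Pi)+\epsilon$. ∎

## 4. The game is hard: Proving Theorem 3.3

For $K\ge1$, define
$$W_K(0)=1,\qquad W_K(\ell)=\left(\frac{K\ell}{n}\right)^{\ell/2}\quad(\ell\ge1).$$
Informally, $W_K(|v|)$ prices the chance that the players who have yet to speak will cancel the frequency $v$. For instance, when $k=2$ and $\ell$ is even, a random matching pairs up $\ell$ given vertices with probability about $(\ell/n)^{\ell/2}$, up to a factor exponential in $\ell$.

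Call a density $g$ on $\mathbb Z_q^n$ *$(M,\delta)$-tame* if $g\le e^{\delta m}$ everywhere and $\hat g$ is supported on vectors that are singleton-free for $M$. The next lemma says that one more player changes the price only by enlarging $K$, up to a factor close to $1$.

**Lemma 4.1 (One step).** *Let $K\ge1$ and $\delta>0$ satisfy $\eta:=22KQ\sqrt\delta\le\frac12$. Fix $v\in\mathbb Z_q^n$ with $|v|\le m/(2K)$. Let $M$ be a random matching, and let $g$ be a random $(M,\delta)$-tame density, which may depend on $M$ arbitrarily. Then*
$$\mathbb E\sum_{a:\ \deg_M(a)\le\delta m}|\hat g(a)|\,W_K(|v+a|)\ \le\ (1+2\eta)\,W_{8kQ^2K}(|v|).$$

We defer its proof to §5 and first show that it suffices.

*Proof of Theorem 3.3.*

**Parameters.** Let $K_t=(8kQ^2)^{T-t}$ for $0\le t\le T$. Choose $\delta>0$ so small that $\eta_0:=22K_0Q\sqrt\delta$ satisfies
$$\eta_0\le\tfrac12,\qquad(1+2\eta_0)^T\le1+\tfrac\gamma2,\qquad Tk\delta\le\tfrac1{2K_0}.\tag{4.1}$$

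Let $\psi(u)=u\ln(eQ/u)$. On $(0,1]$ this function is increasing, is at least $u$, and tends to $0$ as $u\to0$. Put $\delta_T=\delta$. For $t=T,\dots,1$ in turn, choose $\delta_{t-1}\in(0,\delta_t)$ with
$$T\,\psi(\delta_{t-1})\le\theta\delta_t/2.\tag{4.2}$$
Finally, set $\tau=\delta_0/(2k)$. Then $2^s\le e^{\delta_0m/2}$.

**Step 1: The likelihood ratio.** Fix a transcript that can occur in the No case. Let $A_t\subseteq\mathbb Z_q^n$ be the set of labels $z_t$ on which player $t$ sends $S_t$, given $M_t$ and the earlier part of the transcript. Let $p_t=|A_t|/q^n$.

Call $S_t$ *rare* if $p_t<e^{-\delta_0m}$. In the No case $z_t$ is uniform given $M_t$ and the past. So the probability that some message is rare is at most $T2^se^{-\delta_0m}=o(1)$.

Define densities
$$h_t=\begin{cases}\mathbf 1_{A_t}/p_t&\text{if }S_t\text{ is not rare},\\ 1&\text{otherwise},\end{cases}\qquad\quad g_t(x)=\mathbb E_w\,h_t(x-w),$$
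where the blocks $w_e$, $e\in M_t$, are independent samples from $\mu$. Both densities are at most $e^{\delta_0m}$, and both are determined by the transcript through $S_t$. Moreover,
$$\hat g_t(a)=\hat h_t(a)\prod_{e\in M_t}\hat\mu(a_e).\tag{4.3}$$
In particular, $g_t$ is $(M_t,\delta)$-tame.

Given the matchings, the transcript has probability $\prod_tp_t$ in the No case and $\mathbb E_x\prod_t\Pr[x-w_t\in A_t]$ in the Yes case. If no message is rare, the ratio of the second to the first is
$$L:=\mathbb E_x\prod_{t=1}^Tg_t(x).$$
The total variation distance is the No-expectation of $\max\{0,1-\text{likelihood ratio}\}$. Therefore
$$\text{advantage}\le\mathbb E_{\mathbf{No}}|L-1|+o(1).\tag{4.4}$$

**Step 2: Truncation.** Let $B_t=\{a:\deg_{M_t}(a)\le\delta_tm\}$, and define
$$\tilde g_t=\sum_{a\in B_t}\hat g_t(a)\chi_a,\qquad\tilde L=\mathbb E_x\prod_{t=1}^T\tilde g_t(x).$$
Since $|\hat g_t(a)|\le1$,
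$$\|\tilde g_t\|_\infty\le|B_t|\le\sum_{i\le\delta_tm}\binom miQ^i\le(Q/\delta_t)^{\delta_tm}(1+\delta_t)^m\le e^{\psi(\delta_t)m}.$$
By (4.3) and Parseval's identity,
$$\|g_t-\tilde g_t\|_2\le(1-\theta)^{\delta_tm}\|h_t\|_2\le e^{-\theta\delta_tm}\,e^{\delta_0m}.$$

Now telescope:
$$L-\tilde L=\sum_{t=1}^T\mathbb E_x\Big[\Big(\prod_{j<t}\tilde g_j\Big)(g_t-\tilde g_t)\Big(\prod_{j>t}g_j\Big)\Big].$$
In the $t$-th term, each of the $T-1$ outer factors has supremum norm at most $e^{\psi(\delta_{t-1})m}$. Also $\delta_0\le\psi(\delta_{t-1})$. By (4.2), the term has absolute value at most
$$e^{(T\psi(\delta_{t-1})-\theta\delta_t)m}\le e^{-\theta\delta_tm/2}.$$
Thus $|L-\tilde L|=o(1)$, uniformly over transcripts.

**Step 3: The potential.** Define $\Phi_0=1$ and
$$\Phi_t=\sum_{a_1\in B_1,\dots,a_t\in B_t}\ \prod_{j=1}^t|\hat g_j(a_j)|\cdot W_{K_t}(|a_1+\dots+a_t|).$$
By orthogonality, $\tilde L$ is the sum of $\prod_j\hat g_j(a_j)$ over the tuples in $B_1\times\dots\times B_T$ with $a_1+\dots+a_T=0$. The all-zero tuple contributes $1$ to both $\tilde L$ and $\Phi_T$. Since $W_{K_T}(0)=1$,
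$$|\tilde L-1|\le\Phi_T-1.$$

Work in the No case, and condition on the transcript through $S_{t-1}$. This fixes $g_j$ and $B_j$ for $j<t$, while $M_t$ is still a random matching. For $a_j\in B_j$, the vector $v=a_1+\dots+a_{t-1}$ has $|v|\le Tk\delta m\le m/(2K_t)$ by (4.1).

Apply Lemma 4.1 with $K=K_t$ to each such $v$, and sum. Since $\delta_t\le\delta$ and $8kQ^2K_t=K_{t-1}$, the conditional expectation of $\Phi_t$ is at most $(1+2\eta_0)\Phi_{t-1}$. Hence
$$\mathbb E_{\mathbf{No}}\Phi_T\le(1+2\eta_0)^T\le1+\gamma/2.$$
With Step 2 and (4.4), this bounds the advantage by $\gamma/2+o(1)$. ∎

## 5. The one-step analysis: Proving Lemma 4.1

We need two estimates. The first handles the edges that miss the support of $v$.

**Lemma 5.1.** *Let $0<\delta\le\frac12$, let $M$ be any matching, and let $g\le e^{\delta m}$ be a density. For every $b\in\mathbb Z_q^n$ and every integer $1\le i\le\delta m$,*
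$$\sum_{c:\ \deg_M(c)=i}|\hat g(b+c)|\le\Big(\frac{11Q\sqrt\delta\,m}{i}\Big)^i.$$

The second handles the edges that meet it.

**Lemma 5.2.** *Let $U\subseteq[n]$ have size $\ell\ge1$, and let $\sqrt{\ell/m}\le\lambda\le1$. Let $Y$ be the number of edges of a random matching that contain exactly one element of $U$. Then $\mathbb E\,\lambda^Y\le(2\lambda)^\ell$.*

*Proof of Lemma 4.1.* Convexity of $u\ln u$ gives $(i+j)^{i+j}\le2^{i+j}i^ij^j$, with $0^0=1$. Therefore
$$W_K(i+j)\le W_{2K}(i)\,W_{2K}(j).\tag{5.1}$$

Fix $M$ and $g$, and put $\ell=|v|$. Call an edge *touched* if $v$ is nonzero on it. There are at most $\ell$ touched edges. Write each $a$ as $b+c$, where $b$ is supported on the touched edges and $c$ on the others. Then $|v+a|=|v+b|+|c|$. By tameness, we need only consider singleton-free $b$ and $c$. By (5.1), the sum in the lemma is at most
$$\sum_bW_{2K}(|v+b|)\sum_{c:\ \deg_M(c)\le\delta m}|\hat g(b+c)|\,W_{2K}(|c|).\tag{5.2}$$

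**The inner sum.** The term $c=0$ is at most $1$. The assumption on $\eta$ implies $2K\delta\le1$. So if $\deg_M(c)=i$ with $1\le i\le\delta m$, then (2.1) gives
$$W_{2K}(|c|)\le(2Ki/m)^{|c|/2}\le(2Ki/m)^i.$$
By Lemma 5.1, the terms of degree $i$ contribute at most $(22KQ\sqrt\delta)^i=\eta^i$. The inner sum is therefore at most $\sum_{i\ge0}\eta^i\le1+2\eta$, for every $b$.

If $\ell=0$, then $b=0$ is the only choice and we are done. Assume $\ell\ge1$.

**The outer sum.** There are at most $Q^\ell$ choices of $b$. Let $Y$ be the number of edges $e$ with $|v_e|=1$. A singleton-free $b$ cannot cancel $v$ on such an edge, so
$$Y\le|v+b|\le k\ell.$$
Put $\lambda=\sqrt{2K\ell/m}\le1$. Then $W_{2K}(|v+b|)\le\lambda^{|v+b|}\le\lambda^Y$.

Thus (5.2) is at most $(1+2\eta)Q^\ell\lambda^Y$. This bound no longer involves $g$, so we can average over $M$ however $g$ was chosen. By Lemma 5.2, the average is at most
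$$(1+2\eta)(2Q\lambda)^\ell=(1+2\eta)\Big(\frac{8kQ^2K\ell}{n}\Big)^{\ell/2}.\qquad∎$$

It remains to prove the two estimates.

*Proof of Lemma 5.1.* Choose complex numbers $\xi_c$ of modulus $1$ with $\xi_c\,\hat g(b+c)=|\hat g(b+c)|$, and let
$$P=\sum_{\deg_M(c)=i}\xi_c\overline{\chi_c}.$$
Set $p=2\lceil\delta m/i\rceil$ and $r=pi/2$. Then $r$ is an integer with $i\le r\le2\delta m\le m$. By Jensen's inequality for the density $g$, the sum we want is
$$\mathbb E[g\,\overline{\chi_b}\,P]\le\mathbb E[g|P|]\le\big(\mathbb E[g|P|^p]\big)^{1/p}\le e^{\delta m/p}\|P\|_p\le e^{i/2}\|P\|_p.$$

Expand $|P|^p=P^{p/2}\overline P^{\,p/2}$. This shows that $\|P\|_p^p$ is at most the number of tuples $(c_1,\dots,c_p)$ of degree-$i$ vectors with
$$c_1+\dots+c_{p/2}=c_{p/2+1}+\dots+c_p.$$
In such a tuple, no edge carries a nonzero block of exactly one $c_j$. There are $pi$ nonzero blocks in total, so they lie on at most $r$ edges. Choosing $r$ edges first and then each $c_j$ gives
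$$\|P\|_p^p\le\binom mr\Big(\binom riQ^i\Big)^p\le\Big(\frac{em}r\Big)^r\Big(\frac{eQr}i\Big)^{ip}.$$
Hence $e^{i/2}\|P\|_p\le\big(e^2Q\sqrt{mr}/i\big)^i$. Finally, $r\le2\delta m$ and $e^2\sqrt2<11$. ∎

*Proof of Lemma 5.2.* Place the elements of $U$ into the $n$ slots of the matching one at a time, each in a uniformly random free slot. Call a placement a *collision* if its edge already contains an element of $U$. After $j<\ell\le m$ placements, the next is a collision with conditional probability at most
$$\frac{(k-1)j}{n-j}\le\frac{kj}{n}\le\frac\ell m\le\lambda^2.$$

Let $D$ be the number of collisions. Each placement multiplies $\lambda^{-2D}$ by a factor whose conditional expectation is at most $1+\lambda^2\cdot\lambda^{-2}=2$. So $\mathbb E\,\lambda^{-2D}\le2^\ell$.

An edge containing $j\ge2$ elements of $U$ accounts for $j-1\ge j/2$ collisions. Thus $Y\ge\ell-2D$, and $\mathbb E\,\lambda^Y\le\lambda^\ell\,\mathbb E\,\lambda^{-2D}\le(2\lambda)^\ell$. ∎

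## 6. Discussion

### 6.1 Strengths of the proof

The argument shows that $\Omega(n)$ space is needed even to distinguish value at least $1-\epsilon$ from value at most $\rho(\Pi)+\epsilon$. This holds on instances where each variable lies in at most $T=O(1)$ constraints. The version for a finite family of nonzero predicates follows by restricting to a predicate with the smallest $\rho$.

Each property of the mask has one job. Noise pays for the truncation in Step 2. Uniform marginals make the relevant frequencies singleton-free, so that each new edge brings at least two new vertices. The resulting factor $(i/m)^i$ exactly offsets the growth $(m/i)^i$ in Lemma 5.1, which is why the bound reaches linear space.

### 6.2 Weaknesses of the proof

Because the mask is noisy, our Yes instances are only nearly satisfiable. This is all that Theorem 1.1 needs, but the argument as written does not recover the perfect-completeness results for ordinary CSPs in [KK19, STV26, FMW26b]. Step 3 also needs each matching to be independent of the earlier transcript, so the proof is limited to one pass. We have made no attempt to optimize $\tau$.

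## References

- **[Bon70]** A. Bonami. Étude des coefficients de Fourier des fonctions de $L^p(G)$. *Ann. Inst. Fourier* 20 (1970).
- **[CGS+22]** C.-N. Chou, A. Golovnev, M. Sudan, A. Velingker, S. Velusamy. Linear space streaming lower bounds for approximating CSPs. STOC 2022.
- **[CGSV21]** C.-N. Chou, A. Golovnev, M. Sudan, S. Velusamy. Approximability of all Boolean CSPs with linear sketches. arXiv:2102.12351.
- **[FMW26a]** Y. Fei, D. Minzer, S. Wang. A dichotomy theorem for multi-pass streaming CSPs. STOC 2026.
- **[FMW26b]** Y. Fei, D. Minzer, S. Wang. Near-optimal space lower bounds for streaming CSPs. arXiv:2604.01400.
- **[GKK+08]** D. Gavinsky, J. Kempe, I. Kerenidis, R. Raz, R. de Wolf. Exponential separation for one-way quantum communication complexity, with applications to cryptography. *SIAM J. Comput.* 38 (2008).
- **[Hoe63]** W. Hoeffding. Probability inequalities for sums of bounded random variables. *J. Amer. Statist. Assoc.* 58 (1963).
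- **[KK19]** M. Kapralov, D. Krachun. An optimal space lower bound for approximating MAX-CUT. STOC 2019. arXiv:1811.10879.
- **[KKL88]** J. Kahn, G. Kalai, N. Linial. The influence of variables on Boolean functions. FOCS 1988.
- **[KKS15]** M. Kapralov, S. Khanna, M. Sudan. Streaming lower bounds for approximating MAX-CUT. SODA 2015.
- **[KKSV17]** M. Kapralov, S. Khanna, M. Sudan, A. Velingker. $(1+\Omega(1))$-approximation to MAX-CUT requires linear space. SODA 2017.
- **[KS96]** N. Kahale, L. Schulman. Bounds on the chromatic polynomial and on the number of acyclic orientations of a graph. *Combinatorica* 16 (1996).
- **[Sin22]** N. Singer. *On streaming approximation algorithms for constraint satisfaction problems.* Bachelor's thesis, Harvard University, 2022. Posted to arXiv in April 2023.
- **[SSV21]** N. Singer, M. Sudan, S. Velusamy. Streaming approximation resistance of every ordering CSP. APPROX 2021. arXiv:2105.01782.
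- **[STV26]** N. Singer, M. Tulsiani, S. Velusamy. Optimal single-pass streaming lower bounds for approximating CSPs. arXiv:2604.08731.
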